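# Feynman's inverse problem: all determining sets and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the initial disturbance in a rectangular pool from a local observation of linear gravity-capillary waves. Kirkeby proved uniqueness from the amplitude and the velocity on an open set. We characterize all sets on which the amplitude alone suffices. The answer does not depend on the observation time: any infinite set of points on the wall is enough, and no finite set is. For open sets we also prove a logarithmic stability estimate, valid for any observation time, and show that its exponent is optimal.

## 1. Introduction

In *Fun to Imagine*, Richard Feynman wonders whether an insect in the corner of a swimming pool could tell, from the waves that reach it, who jumped in and where. Kirkeby [11] turned this into an inverse problem and gave a positive answer: the amplitude and the horizontal velocity on any open patch of the surface, during any time interval, determine the initial disturbance. His proof uses unique continuation for the harmonic velocity potential. It needs an open patch and gives no error bound. His stability estimate requires two full sides of the pool and a long time.

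This leaves two questions. How little can the insect measure, and how accurate is its answer?

For the first, Theorem 4.1 gives a necessary and sufficient condition on an arbitrary set of measurement points. For the second, Theorem 4.4 shows that recovering a mode of wave number $K$ from an open patch amplifies noise by at most $e^{C\sqrt K}$. The power $\sqrt K$ cannot be lowered for a patch that misses a billiard trajectory.

We now mention some related work. Unique continuation from open sets was extended to nonlinear water waves in [12], and proved for a sloshing model in [6]. Alazard [2] observed the energy of gravity waves from the walls of a tank. Zhu [16] proved observability in any time for periodic waves with surface tension under the geometric control condition. He also showed that this condition is necessary for the linearized equation in infinite depth; see also [15]. The Schrödinger equation, by contrast, is observable from any open subset of a rectangle [10]. For the wave equation without geometric control, the general bound is $e^{CK}$ [14]. Observation along space-time curves, in one space dimension, is treated in [7].

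The closest precedent for Theorem 4.1 is the theorem of Bourgain and Rudnick [4] that toral eigenfunctions of large eigenvalue cannot vanish on a fixed curved analytic arc. We borrow their idea of complexifying the arc so that one direction of propagation dominates. Sets on which a solution of the wave equation vanishes for *all* time were studied in [1]. The difficulty here is that a bounded time interval does not separate the eigenfunctions.

## 2. Mathematical model

### 2.1. The forward problem

The pool has surface $\Gamma_S=(0,L)\times(0,W)$ and depth $H$. Gravity $g$ and surface tension $S$ are positive. The amplitude $\eta$ and the surface potential $\varphi$ have mean zero and solve
$$\partial_t\eta=|D|\tanh(H|D|)\varphi,\qquad \partial_t\varphi=(S\Delta_X-g)\eta,\qquad(\eta,\varphi)|_{t=0}=(\eta_0,\varphi_0),$$
where $|D|^2$ is the Neumann Laplacian $-\Delta_X$. Let $\psi_{m,n}$ be the normalized multiple of $\cos(\pi mx_1/L)\cos(\pi nx_2/W)$, and put
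$$k_{m,n}=\pi\sqrt{m^2/L^2+n^2/W^2},\qquad \omega(r)=\sqrt{(gr+Sr^3)\tanh(rH)},\qquad\omega_{m,n}=\omega(k_{m,n}).$$
By [11, §3.2],
$$\eta=\sum_{m+n>0}\Big((\eta_0,\psi_{m,n})\cos\omega_{m,n}t+\frac{\omega_{m,n}(\varphi_0,\psi_{m,n})}{g+Sk_{m,n}^2}\sin\omega_{m,n}t\Big)\psi_{m,n}.\tag{2.1}$$
The spaces $\dot H^s$ are defined by weighting the coefficients with $k_{m,n}^s$.

### 2.2. Measurements

We measure only the amplitude,
$$\mathcal M=\eta|_{\Gamma_M\times I},$$
where $\Gamma_M\subset\overline{\Gamma_S}$ and $I$ is a bounded interval of positive length. We call $\Gamma_M$ *determining* if $\mathcal M$ determines $(\eta_0,\varphi_0)$ in $\dot H^{3/2}\times\dot H^1$, the class used in [11]. In this class (2.1) converges absolutely, so point values make sense.

## 3. Analysis of the water wave model

Let $\Pi=2L\mathbb Z\times2W\mathbb Z$, let $\Lambda=\frac\pi L\mathbb Z\times\frac\pi W\mathbb Z$ be its dual lattice, and set
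$$\Sigma=\{p=(k,\tau):\ k\in\Lambda\setminus\{0\},\ \tau=\pm\omega(|k|)\}.$$
A *wave* is a series
$$u(X,t)=\sum_{p\in\Sigma}a_pe^{i(k\cdot X+\tau t)},\qquad \|u\|_s^2=\sum_p|k|^{2s}|a_p|^2 .$$
The amplitudes (2.1) are exactly the real waves that are even in $x_1$ and in $x_2$. For them,
$$\|\eta\|_s\asymp\|\eta_0\|_{\dot H^s}+\|\varphi_0\|_{\dot H^{s-1/2}}.$$

A *standing wave* is a real, nonconstant Neumann eigenfunction $f$ of $\Gamma_S$, regarded as a trigonometric polynomial on $\mathbb R^2$. If $f$ vanishes on a straight line, then $f$ is odd under reflection in that line, because the sum of $f$ and its reflection has zero Cauchy data there. Write $\eta=\sum_\tau f_\tau(X)e^{i\tau t}$. The real and imaginary parts of each $f_\tau$ are standing waves or zero.

The function $\omega$ is strictly increasing. It is holomorphic for large $r$ in the sector $|\arg r|<\pi/4$, where $\omega(r)\sim\sqrt S\,r^{3/2}$. Hence, for large real $r$,
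$$\omega'(r)\asymp r^{1/2},\qquad\omega''(r)\asymp\omega'(r)/r\asymp r^{-1/2}.\tag{3.1}$$
The last two quantities are the eigenvalues of the Hessian of $\xi\mapsto\omega(|\xi|)$.

## 4. The inverse problem

### 4.1. Problem 1: Which sets determine the disturbance?

**Theorem 4.1.** *Let $\Gamma_M\subset\overline{\Gamma_S}$ be any set and $I$ any bounded interval of positive length. Then $\Gamma_M$ fails to be determining if and only if there is a standing wave $f$ such that*

*(a) $f$ vanishes on $\Gamma_M$, or*

*(b) all but finitely many points of $\Gamma_M$ lie on straight lines along which $f$ vanishes identically.*

**Corollary 4.2.** *For every $I$:*

1. *Every infinite subset of the wall $\partial\Gamma_S$ is determining. So is every infinite subset of a circle, and every set of infinite length, in particular every nonempty open set.*
2. *No finite set is determining.*
3. *If $L^2/W^2$ is irrational, then $\Gamma_M$ fails to be determining exactly when some $\psi_{m,n}$ vanishes at all but finitely many of its points.*

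*Proof.* In both (a) and (b), $f$ vanishes at all but finitely many points of $\Gamma_M$. Its nodal set has finite length in the pool. If $f$ has infinitely many zeros on a side, it vanishes on that side, so it is both even and odd, which is impossible.

If $f$ has infinitely many zeros on a circle, then $f(X_0+r(\cos s,\sin s))=0$ for all complex $s$. For generic $\operatorname{Re}s$, one exponential in $f$ dominates as $\operatorname{Im}s\to\infty$, which is also impossible.

Finite sets satisfy (b) trivially. In case 3 the eigenvalues are simple and all nodal lines are straight. ∎

**Remark 4.3.** For $I=[0,\infty)$, time averages recover each $f_\tau$ on $\Gamma_M$, so (a) is the only obstruction. Thus, when $L^2/W^2$ is irrational, an insect occupying just the corner point succeeds in infinite time but in no finite time. With a sequence of points on the wall converging to the corner, it succeeds in an arbitrarily short time.

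### 4.2. Problem 2: Stability from a small patch

**Theorem 4.4.** *Let $\Gamma_M\subset\Gamma_S$ be open and nonempty, and let $\|\mathcal M\|$ be the norm in $L^2(\Gamma_M\times I)$. For every $I$ and $s>0$ there is $C$ such that every nonzero amplitude with $\|\eta\|_s<\infty$ satisfies*
$$|a_p|\le Ce^{C\sqrt{|k|}}\|\mathcal M\|\quad(p\in\Sigma),\qquad \|\eta\|_0\le\frac{C\|\eta\|_s}{\big[\log(2+\|\eta\|_s/\|\mathcal M\|)\big]^{2s}}.\tag{4.1}$$
*Suppose that $\overline{\Gamma_M}$ misses a periodic billiard trajectory of the pool. Then there are $c>0$ and, for arbitrarily large $K$, smooth amplitudes with*
$$|a_p|\ge\tfrac12\ \text{ for some $p$ with }|k|=K,\qquad\|\eta\|_s\le CK^s\|\eta\|_0,\qquad\|\mathcal M\|\le e^{-c\sqrt K}.\tag{4.2}$$
*So neither the power $\sqrt{|k|}$ nor the exponent $2s$ in (4.1) can be improved.*

**Remark 4.5.** A small neighbourhood of a corner misses a trajectory parallel to a wall, so (4.1) is optimal for Feynman's insect. A bound $e^{C|k|}$, as for the wave equation, would give only the exponent $s$.

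## 5. Conclusion

Uniqueness from the amplitude is decided by the nodal sets of standing waves, whatever the length of the observation. For a small open patch the optimal stability is logarithmic with exponent $2s$. Our proofs use both the surface tension and the rectangular shape. They do not give explicit constants, or a rate of stability for sets with empty interior.

## 6. Proofs

We write $\hat\chi(p)=\int e^{ip\cdot x}\,d\chi(x)$. The letters $c,C$ denote positive constants independent of the large parameter.

### 6.1. Cutoff functions

The following construction goes back to Ingham [9].

**Lemma 6.1.** *Let $w\ge0$ be nondecreasing with $\int_0^\infty w(r)r^{-2}dr\le\alpha$. On $\mathbb R$ and on $\mathbb R^3$ there is a probability measure $\chi$, supported in $|x|\le40\alpha$, with $|\hat\chi(p)|\le e^{1-w(|p|)}$.*

*Proof.* On $\mathbb R$, convolve $n_j=\lfloor w(2^{j+2})\rfloor$ copies of the uniform distribution on $[-e2^{-j},e2^{-j}]$, over all $j\in\mathbb Z$. The support has radius at most $e\sum n_j2^{-j}\le8e\alpha$. The transform is at most $e^{-n_j}$ in modulus for $|\tau|\ge2^j$. On $\mathbb R^3$, take the product of three copies. If the largest coordinate of $p$ has modulus in $[2^j,2^{j+1})$, then $|p|<2^{j+2}$, and the bound follows. ∎

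For an open interval $J$, let $\mathcal D(J)$ consist of the $\chi\in C_c^\infty(J)$ with $|\hat\chi(\tau)|\le Ce^{-c|\tau|^{3/4}}$ for some $c,C$. This class is closed under differentiation and modulation, and by the lemma it contains nonzero functions with arbitrarily small support. If $|a_p|\le Ce^{C\sqrt{|k|}}$, then
$$u_\chi(Z)=\sum_pa_p\hat\chi(\tau)e^{ik\cdot Z}$$
is entire on $\mathbb C^2$, because $|\tau|^{3/4}\asymp|k|^{9/8}$. For square summable coefficients, $u_\chi(X)=\int\chi(t)u(X,t)\,dt$.

### 6.2. Proof of Theorem 4.4

The idea is to annihilate the neighbours of a given frequency by a polynomial, first all those off one lattice line and then those on it.

**Proposition 6.2.** *For each ball $B\subset\mathbb R^3$ there is $C$ such that every wave with $\|u\|_0<\infty$ satisfies $|a_p|\le Ce^{C\sqrt{|k|}}\|u\|_{L^2(B)}$.*

*Proof.* Translations change only the phases of the $a_p$, so let $B$ have centre $0$ and radius $500\delta$. Fix $p_0=(k_0,\tau_0)\in\Sigma$ with $K=|k_0|$ large, say with $\tau_0>0$. Put
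$$R=A\sqrt K,\qquad r=|p-p_0|,\qquad\varrho=\max(1,r/R),$$
where $A\ge1$ is chosen below. We construct a polynomial $P$ that equals $1$ at $p_0$, vanishes at all other points of $\Sigma$ with $r\le R$, and satisfies
$$\log|P|\le\delta R\varrho^{3/4}\ \text{ on }\Sigma,\qquad\log|P|\le CR+\delta R\varrho^{3/4}\ \text{ on }\mathbb R^3.\tag{6.1}$$

*Step 1: Reduction to a line.* Let $\mathbf e=k_0/K$ and $\delta_1=\delta/36$. Minkowski's theorem gives $n\in\Pi\setminus\{0\}$ with $|n\cdot\mathbf e^\perp|\le\delta_1$ and $|n|\le C$. The function $m(k)=(k-k_0)\cdot n/2\pi$ is integer valued on $\Lambda$. On $\Sigma$ we have
$$|(k-k_0)\cdot\mathbf e|\le C(r/\sqrt K+r^2/K).$$
This is trivial for $r\ge K/2$. For $r<K/2$ it follows from the identity $2K(k-k_0)\cdot\mathbf e=|k|^2-K^2-|k-k_0|^2$ and from $\big||k|-K\big|\le Cr/\sqrt K$. With $N=\lceil2\delta_1R\rceil$ and $K$ large, we get
$$|m|\le\delta_1R\varrho+CA^2\varrho^2\le N\varrho^2\quad\text{on }\Sigma.$$
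Therefore $P_1=\prod_{j=1}^N(1-m^2/j^2)$ vanishes at the points of $\Sigma$ with $r\le R$ and $m\ne0$. On $\Sigma$,
$$|P_1|\le\prod_{j=1}^N(N\varrho^2/j)^2\le(e\varrho^2)^{2N}\le e^{6N\varrho^{3/4}}\le e^{\delta R\varrho^{3/4}/2}.$$
On $\mathbb R^3$ we have $|m|\le CN\varrho$, so the same bound holds with an extra factor $e^{CR}$.

*Step 2: The line.* Let $\ell$ generate $\Lambda\cap n^\perp$, and put $h(s)=\omega(|k_0+s\ell|)$. The remaining points are among the $(k_0+j\ell,h(j))$ with $|j\ell|\le R$. In this range $h''\ge cK^{-1/2}$ by (3.1). So the difference quotient $Q(s)=(h(s)-h(0))/s$ satisfies $Q'\ge cK^{-1/2}$.

Let $j_*$ minimize $|Q|$ among the integers in the range. Then $2|Q(j)|\ge|Q(j)-Q(j_*)|$, and hence
$$|h(j)-\tau_0|\ge cK^{-1/2}|j||j-j_*|.$$
Define
$$P_2=\Big(1-\frac{(k-k_0)\cdot\ell}{j_*|\ell|^2}\Big)\prod_{\substack{|j\ell|\le R\\ j\ne0,j_*}}\Big(1-\frac{\tau-\tau_0}{h(j)-\tau_0}\Big),$$
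omitting the first factor if $j_*=0$. We use $|j||j-j_*|\ge\min(j^2,(j-j_*)^2)$ and $\sum_{i\ge1}\log(1+y^2/i^2)\le\pi y$. These give, on $\mathbb R^3$,
$$\log|P_2|\le C_1(r\sqrt K)^{1/2}\le C_1A^{-1/2}R\varrho^{1/2},$$
with $C_1$ independent of $A$. Fix $A$ so that $C_1A^{-1/2}\le\delta/2$. Then $P=P_1P_2$ has the required properties.

*Step 3: High frequencies.* Take $\chi$ from Lemma 6.1 with $w(r)=3\delta R^{1/4}r^{3/4}\mathbf 1_{r\ge R}$ and $\alpha=12\delta$. Define $\theta$ by $\hat\theta(p)=P(p)\hat\chi(p-p_0)$. It is supported in $B$, and $\|\theta\|_{L^2}\le e^{CR}$ by (6.1) and Plancherel. Since $\int\theta u=\sum a_p\hat\theta(p)$, we get for large $K$
$$|a_{p_0}|\le e^{C_2\sqrt K}\|u\|_{L^2(B)}+\sum_{r>R}e^{-r^{3/4}}|a_p|.$$
Let $M(u)=\sup_pe^{-C_2\sqrt{|k|}}|a_p|$. We have $\sqrt{|k|}\le\sqrt K+\sqrt r$, and $O((1+r)^2)$ points of $\Sigma$ lie within distance $r$ of $p_0$. So there is $K_1$ such that
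$$e^{-C_2\sqrt K}|a_{p_0}|\le\|u\|_{L^2(B)}+\tfrac12M(u)\qquad(K\ge K_1).\tag{6.2}$$

*Step 4: Low frequencies.* We use the compactness-uniqueness argument of [3]. Suppose that $M(u_n)=1$ and $\|u_n\|_{L^2(B)}\to0$. By (6.2), the supremum is eventually attained in the finite set $|k|<K_1$. A subsequence therefore converges coefficientwise to some $a\neq0$ with $|a_p|\le e^{C_2\sqrt{|k|}}$.

Choose an open box $O\times J\subset B$. For $\chi\in\mathcal D(J)$, the limiting entire function $u_\chi$ vanishes on $O$, hence everywhere. Thus
$$a_{(k,\tau)}\hat\chi(\tau)+a_{(k,-\tau)}\hat\chi(-\tau)=0$$
for all $(k,\tau)\in\Sigma$ and all such $\chi$. Taking $\hat\chi(\tau)\ne0$, and using both $\chi$ and $\chi'$, gives $a=0$. This contradiction proves $M(u)\le C\|u\|_{L^2(B)}$. ∎

*Proof of (4.1).* The first estimate is Proposition 6.2. Splitting at $|k|=N$ gives
$$\|\eta\|_0\le Ce^{C\sqrt N}\|\mathcal M\|+N^{-s}\|\eta\|_s.$$
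Choose $2C\sqrt N=\log(2+\|\eta\|_s/\|\mathcal M\|)$, and note that $\|\mathcal M\|\le C\|\eta\|_s$. ∎

*Proof of (4.2).* We use a Gaussian beam. Unfold the trajectory to a line $X_0+\mathbb Rn$ with $n\in\Pi$, and let $\ell$ generate $\Lambda\cap n^\perp$. The $\Pi$-translates of this line form the set where $y(X)=\ell\cdot(X-X_0)$ lies in $2\pi\mathbb Z$. So $y$ stays at a distance $y_0>0$ from $2\pi\mathbb Z$ on the four images $\iota\Gamma_M$, where $\iota=\operatorname{diag}(\pm1,\pm1)$.

Take $k_0\in\Lambda$ with $K=|k_0|$ large and $|k_0\cdot\ell|\le|\ell|^2$. If $\ell$ is parallel to a wall, take $k_0\perp\ell$. With $N=\sqrt K$ and $h$ as in Step 2, put
$$v=e^{ik_0\cdot X}\sum_{j\in\mathbb Z}e^{-j^2/N+ijy(X)+ith(j)},\qquad\eta(X,t)=\operatorname{Re}\sum_\iota v(\iota X,t).$$
The function $h$ is holomorphic in $|\operatorname{Im}z|\le N$, with $h''=O(1/N)$ there and $h'(0)=O(1/N)$. Hence
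$$|\operatorname{Im}h(x\pm i\epsilon N)|\le C\epsilon(1+|x|+\epsilon N).$$
Apply Poisson summation in $j$, and move the $m$th integral to $\operatorname{Im}z=\pm\epsilon N$ according to the sign of $y+2\pi m$. For $t\in I$ this gives
$$|v|\le C\sqrt N\,e^{C\epsilon^2N}\sum_me^{-\epsilon N|y+2\pi m|}.$$
For small fixed $\epsilon$, it follows that $\|\mathcal M\|\le e^{-cN}$.

By the choice of $k_0$, the relation $\iota k_0\in k_0+\mathbb Z\ell$ forces $\iota k_0=k_0$. So the coefficient of $\eta$ at $(k_0,\omega(K))$ is at least $1/2$. Finally, the Gaussian decay gives $\|\eta\|_s^2\le(2K)^{2s}\|\eta\|_0^2+O(1)$. ∎

### 6.3. Proof of Theorem 4.1: uniqueness

Let $\eta\ne0$ be an amplitude with summable coefficients that vanishes on $\Gamma_M\times I$. We must prove (a) or (b). After a time shift we may take $I=(-T,T)$. The set
$$V=\{Z\in\mathbb C^2:\eta_\chi(Z)=0\text{ for all }\chi\in\mathcal D(I)\}$$
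is analytic and contains $\Gamma_M$. Call a vector in $\mathbb C^2$ *nonreal* if it is not a complex multiple of a real vector.

**Proposition 6.3.** *If $V$ contains a holomorphic disc $\gamma$ with nonreal tangent, then*
$$|a_p|\le Ce^{-\mu(|\tau|)},\qquad\text{where }\mu(r)=\frac{\alpha r}{\log(r+3)},\quad\alpha=\frac T{500}.$$

*Proof.* Shrink the disc so that it is bounded and its tangent is nonreal everywhere. Suppose the estimate fails. We will construct waves that violate Proposition 6.2.

*Step 1: Localization in $\tau$.* Let $p_0=(k_0,\tau_0)$ maximize $|a_p|e^{\mu(\min(|\tau|,N))}$. As $\eta$ is real, we may take $\tau_0>0$. The maximum tends to infinity with $N$, and hence so does $K=|k_0|$. All limits below are along this sequence. Since $\mu$ is increasing and subadditive,
$$|a_p|\le|a_{p_0}|\exp\mu\big(\min(|\tau-\tau_0|,\tau_0)\big)\qquad(p\in\Sigma).$$
Put $R=K^{5/4}$ and $\sigma=(\tau-\tau_0)/R$. Apply Lemma 6.1 on $\mathbb R$ with
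$$w(r)=\big[\mu(\min(r,\tau_0))+\alpha R^{1/4}r^{3/4}\big]\mathbf 1_{r\ge R}.$$
Since $\log\tau_0/\log R\to6/5$, we have $\int w(r)r^{-2}dr\le5\alpha$ for large $K$. Thus $\chi\in\mathcal D((-T/2,T/2))$. The numbers $b_p=a_p\hat\chi(\tau-\tau_0)/a_{p_0}$ satisfy
$$b_{p_0}=1,\qquad|b_p|\le e^{1-\alpha R|\sigma|^{3/4}}\quad\text{for }|\sigma|\ge1.$$

Let $\mathcal N=\{p\in\Sigma:|\sigma|\le1\}$. For $Z\in\gamma$, $|t|\le T/2$ and $l\ge0$, the definition of $V$ gives
$$\sum_pb_p\sigma^le^{i(k\cdot Z+\tau t)}=0.$$
Off $\mathcal N$ we have $|k|=o(R)|\sigma|^{3/4}$, and $|\sigma|^l\le e^{\alpha R|\sigma|^{3/4}/3}$ when $l\le\alpha R/4$. For such $l$, the terms off $\mathcal N$ therefore contribute at most $e^{-cR}$.

Let $\mathcal H$ be the space of bounded holomorphic functions on $|\sigma|<4$, with the supremum norm. The Taylor coefficients of $F\in\mathcal H$ are at most $4^{-l}\|F\|$. Use the last bound for $l\le\alpha R/4$, and the trivial bound $e^{CK}\sum_{\mathcal N}|b_p|$ for larger $l$. Since $K=o(R)$, we obtain
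$$\Big|\sum_{\mathcal N}b_pF(\sigma)e^{i(k\cdot Z+\tau t)}\Big|\le e^{-cR}\|F\|\sum_{\mathcal N}|b_p|\qquad(Z\in\gamma,\ |t|\le T/2).\tag{6.3}$$

Moreover, $(\omega(K+K^{3/4}z)-\tau_0)/R\to\frac32\sqrt S\,z$ locally uniformly in $z\in\mathbb C$. Inverting, we find that $|k|=\kappa(\sigma)$ on $\mathcal N$, where $\kappa\in\mathcal H$ and $\|\kappa/K-1\|\to0$.

*Step 2: A dominant direction.* The functions
$$\Phi_K(Y)=K^{-1}\log\Big(\sum_{\mathcal N}|b_p|e^{-k\cdot Y}\Big/\sum_{\mathcal N}|b_p|\Big),\qquad Y\in\mathbb R^2,$$
are convex and $2$-Lipschitz, and vanish at $0$. Along a subsequence they converge to a convex function $\Phi$.

Because the tangent is nonreal, $\operatorname{Im}\gamma$ is a local diffeomorphism into $\mathbb R^2$. So we can choose $Z_0\in\gamma$ such that $\Phi$ is differentiable at $Y_0=\operatorname{Im}Z_0$. Put
$$\mathbf e=-\nabla\Phi(Y_0),\qquad d_p=b_pe^{ik\cdot Z_0}\Big/\sum_{\mathcal N}|b_pe^{ik\cdot Z_0}|.$$
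Then $\sum_{\mathcal N}|d_p|=1$, and for each $Y\in\mathbb R^2$,
$$K^{-1}\log\sum_{\mathcal N}|d_p|e^{-(k-K\mathbf e)\cdot Y}\longrightarrow\Phi(Y_0+Y)-\Phi(Y_0)+\mathbf e\cdot Y.$$
The limit is $o(|Y|)$ as $Y\to0$. Apply Markov's inequality with small $Y$ in the four coordinate directions. It shows that the weights $|d_p|$ concentrate exponentially at $k/K=\mathbf e$. In particular $|\mathbf e|=1$, and for each $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $K$,
$$\sum_{\mathcal N\setminus\mathcal C}|d_p|\le e^{-c_\epsilon K},\qquad\mathcal C=\big\{p\in\mathcal N:\big|k/|k|-\mathbf e\big|\le\epsilon\big\}.\tag{6.4}$$

*Step 3: From the disc to a ball.* The tangent is not parallel to $\mathbf e$, so near $Z_0$ the disc is a graph
$$Z_0+s\,\mathbf e^\perp+\beta(s)\mathbf e,\qquad\beta(0)=0,\quad|\beta'|\le M,$$
with $M\ge1$. Set $\lambda=1/(16M)$ and $\epsilon=\lambda/200$. On $\mathcal C$ write
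$$k=|k|\big(\zeta\mathbf e^\perp+\sqrt{1-\zeta^2}\,\mathbf e\big),\qquad|\zeta|\le\epsilon.$$
Let $q(\zeta)=\sqrt{1-\zeta^2}-1=\sum_{i\ge2}q_i\zeta^i$, and note that $|q_i|\le1$. For fixed $|t|\le T/2$ and $j\ge0$, define functionals on $\mathcal H$, holomorphic in $s$, by
$$E_j(s)[F]=\sum_{\mathcal C}d_pe^{i\tau t}F(\sigma)\,\zeta^j\,e^{i|k|(\zeta s+q(\zeta)\beta(s))}.$$
We record three properties on a small disc $|s|\le r$.

First, $\|E_j(s)\|\le\epsilon^je^{4\epsilon rK}$, since $|k|\le2K$ and $|\zeta s+q(\zeta)\beta(s)|\le2\epsilon r$.

Second, apply (6.3) to $Fe^{-i\kappa\beta(s)}$, and remove the terms off $\mathcal C$ using (6.4). This gives $\|E_0(s)\|\le e^{CK-cR}+e^{CrK-c_\epsilon K}$. Fix $r$ so small that $\|E_0(s)\|\le e^{-c_\epsilon K/2}$ for large $K$.

Third, differentiation in $s$ gives
$$E_{j+1}[F]=E_j'[F/(i\kappa)]-\beta'\sum_{i\ge2}q_iE_{j+i}[F].\tag{6.5}$$

We now iterate on shrinking discs, as in the Cauchy–Kovalevskaya theorem. Let $n=\lfloor r\lambda K/32\rfloor$ and
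$$U_l=\sup\big\{\lambda^{-j}\|E_j(s)\|:\ j\ge0,\ |s|\le r(1-\tfrac l{2n})\big\},\qquad0\le l\le n.$$
By Cauchy's estimate and $\|1/\kappa\|\le2/K$, the right side of (6.5) has norm at most
$$\lambda^{j+1}\Big(\frac{4n}{rK\lambda}+\frac{M\lambda}{1-\lambda}\Big)U_l\le\tfrac14\lambda^{j+1}U_l$$
on the next smaller disc. Hence $U_{l+1}\le\max(e^{-c_\epsilon K/2},U_l/4)$. Since $U_0\le e^{r\lambda K/50}$ and $(\log4)/32>1/50$, we conclude that
$$\|E_j(0)\|\le\lambda^je^{-c_0K}\qquad(j\ge0),$$
with $c_0>0$ independent of $K$ and $t$.

*Step 4: The contradiction.* For $X\in\mathbb R^2$, expand
$$\exp\big(i\kappa(\sigma)(\zeta\mathbf e^\perp+\sqrt{1-\zeta^2}\,\mathbf e)\cdot X\big)=\sum_jF_j(\sigma)\zeta^j.$$
Cauchy's estimate on $|\zeta|=1/2$ gives $\|F_j\|\le2^je^{4K|X|}$. So the wave $v=\sum_{\mathcal C}d_pe^{i(k\cdot X+\tau t)}$ satisfies
$$|v(X,t)|=\Big|\sum_jE_j(0)[F_j]\Big|\le2e^{-c_0K/2}\qquad(|X|\le c_0/8,\ |t|\le T/2).$$
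By (6.4), some coefficient of $v$ has modulus at least $cK^{-2}$. Proposition 6.2 now gives $K^{-2}\le Ce^{C\sqrt K-c_0K/2}$, which is false for large $K$. ∎

**Lemma 6.4.** *If $V$ contains a real line $X_0+\mathbb Rv$, then every $f_\tau$ vanishes on it.*

*Proof.* Uniqueness of the coefficients of the almost periodic function $s\mapsto\eta_\chi(X_0+sv)$ gives
$$\sum_{k\cdot v=\xi}a_p\hat\chi(\tau)e^{ik\cdot X_0}=0\qquad(\xi\in\mathbb R,\ \chi\in\mathcal D(I)).$$
For fixed $\xi$, the $k$ that occur lie in an arithmetic progression. So the $\tau$ that occur satisfy $\sum1/|\tau|<\infty$.

Fix one of them, $\tau_0$. Take $\chi_0\in\mathcal D(I/2)$ with $\hat\chi_0(\tau_0)\neq0$. Multiply $\hat\chi_0$ by $\tau-\tau'$ for finitely many of the other frequencies $\tau'$, and by $\cos\frac{\pi(\tau-\tau_0)}{2(\tau'-\tau_0)}$ for the rest. The cosines enlarge the support by $\frac\pi2\sum|\tau'-\tau_0|^{-1}$, which can be made less than $T/2$.

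The resulting $\chi\in\mathcal D(I)$ isolates $\tau_0$. Thus the coefficient of $e^{i\xi s}$ in $f_{\tau_0}(X_0+sv)$ is zero, for all $\xi$ and $\tau_0$. ∎

*Proof that (a) or (b) holds.* Suppose first that $V$ contains a disc with nonreal tangent. Proposition 6.3 gives
$$|\partial_t^n\eta|\le\sum_p|\tau|^n|a_p|\le(Cn\log n)^n\qquad(n\ge2).$$
Since $\sum1/(n\log n)=\infty$, the Denjoy–Carleman theorem [8, §1.3] shows that $\eta(X,\cdot)$ vanishes identically if it vanishes on an interval. So every $f_\tau$ vanishes on $\Gamma_M$. Some $f_\tau$ is nonzero, and (a) holds.

Otherwise $V\ne\mathbb C^2$. Near each of its points, $V$ then consists of that point and finitely many holomorphically parametrized branches [5]. On each branch $\gamma$, the meromorphic slope $\gamma_1'/\gamma_2'$ takes values in $\mathbb R\cup\{\infty\}$, so it is constant. A branch through a real point $X_0$ therefore lies in a line $X_0+\mathbb Cv$ with $v$ real, and this whole line lies in $V$.

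By compactness, all but finitely many points of $V\cap\overline{\Gamma_S}$ lie on real lines contained in $V$. Lemma 6.4 gives (b). ∎

### 6.4. Proof of Theorem 4.1: non-uniqueness

In case (a), the amplitude $f(X)\cos\omega t$, with $\omega$ the frequency of $f$, vanishes on $\Gamma_M$. For (b) we show that signals at finitely many points can be prescribed.

Let $\Pi_1\supset\Pi$ be a lattice with dual $\Lambda_1\subset\Lambda$, and let $X_0,\dots,X_d$ be distinct modulo $\Pi_1$. For $z\in\mathbb C^{d+1}$ put $z[k]=\sum_jz_je^{ik\cdot X_j}$. Call $\tau>0$ *good* if for every $z$ there is $k\in\Lambda_1\setminus\{0\}$ with
$$|\omega(|k|)-\tau|\le\tau^{-1/40},\qquad|z[k]|\ge|z|/2.$$

**Lemma 6.5.** *For $\Omega\ge1$, all $\tau\in(0,\Omega]$ outside a set of measure $O(\Omega^{17/18})$ are good.*

*Proof.* We use a mean square estimate of the kind familiar from the circle problem. Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Let $h=K^{-11/20}$ and $\rho\asymp K$. For $x=X_i-X_j$, Poisson summation gives
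$$\sum_{k\in\Lambda_1}\chi\Big(\frac{|k|-\rho}h\Big)e^{ik\cdot x}=c_1\sum_{y\in x+\Pi_1}\int\chi\Big(\frac{r-\rho}h\Big)J_0(r|y|)\,r\,dr=c_1h\big(\rho\,\delta_{ij}+\mathcal R_x(\rho)\big),$$
where $c_1>0$ and $\mathcal R_x$ collects the terms with $y\ne0$.

Write $J_0(s)=\operatorname{Re}(e^{is}a(s))$ with $a^{(l)}(s)=O(s^{-1/2-l})$ for $s\geq1$. Substituting $r=\rho+hs$ and integrating by parts, we get
$$\mathcal R_x=\operatorname{Re}\sum_{y\ne0}e^{i\rho|y|}A_y(\rho),\qquad|\partial_\rho^lA_y|\le C_lK^{1/2-l}u_y,\qquad u_y=|y|^{-1/2}(1+h|y|)^{-5}.$$
Insert a smooth cutoff in $\rho/K$ and integrate by parts three times:
$$\int_K^{2K}|\mathcal R_x|^2d\rho\le CK^2\sum_{y,y'}u_yu_{y'}\big(1+K\big||y|-|y'|\big|\big)^{-3}.$$

The number of points of $x+\Pi_1$ in a disc of radius $r$ is $cr^2+O(1+r^{2/3})$; see [13]. An annulus of radius $r$ and width $1/K$ thus contains $O(1+r/K+r^{2/3})$ of them. Using $2u_yu_{y'}\le u_y^2+u_{y'}^2$, we bound the double sum by
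$$C\sum_yu_y^2\big(|y|/K+|y|^{2/3}\big)\le C(h^{-2}/K+h^{-5/3})\le CK^{11/12}.$$
So all the $|\mathcal R_x(\rho)|$ are at most $\rho/(2d+2)$, outside a subset of $[K,2K]$ of measure $O(K^{11/12})$.

For such $\rho$, the average of $|z[k]|^2$ with weights $\chi((|k|-\rho)/h)$ is at least $|z|^2/3$. The $k$ involved satisfy $|\omega(|k|)-\omega(\rho)|\le CK^{-1/20}$. Hence $\omega(\rho)$ is good when $K$ is large. The exceptional $\tau$ have measure $O(K^{17/12})$ by (3.1), and we sum over dyadic $K\le C\Omega^{2/3}$. ∎

**Proposition 6.6.** *For each $T>0$ there is a smooth wave $v$, with wave vectors in $\Lambda_1$, such that for $|t|\le T$*
$$v(X_0,t)=1,\qquad v(X_j,t)=0\quad(1\le j\le d).$$

*Proof.* Let $w(\tau)=|\tau|^{0.96}$. For $\theta_0,\dots,\theta_d\in C_c^\infty(-T,T)$, put $F=(\hat\theta_0,\dots,\hat\theta_d)$. We claim that
$$|F(0)|\le C\sup_{(k,\tau)\in\Sigma,\ k\in\Lambda_1}e^{-w(\tau)/2}\,|F(\tau)[k]|.\tag{6.6}$$
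The sequence on the right tends to zero. So, given (6.6), the Hahn–Banach theorem provides summable $c_p$ such that
$$\int\theta_0\,dt=\sum_pc_pe^{-w(\tau)/2}F(\tau)[k]$$
for all $\theta_0,\dots,\theta_d$. The wave with coefficients $c_pe^{-w(\tau)/2}$ is then as required.

To prove (6.6), assume $F\ne0$ and let $\tau_*$ maximize $|F|e^{-w}$ on $\mathbb R$. We treat $\tau_*\ge0$; the other case is symmetric. Put
$$R=\max(R_0,\tau_*^{0.95}),\qquad\delta=R^{-1/40},$$
where $R_0$ is a large constant. For real $s$ we have $|F(\tau_*+s)|\le|F(\tau_*)|e^{w(s)}$. Since $F$ has exponential type at most $T$, the Poisson majorant of $\log|F|$ gives $|F|\le e^{CR}|F(\tau_*)|$ on $|z-\tau_*|\le20R$.

Choose orthonormal coordinates in $\mathbb C^{d+1}$ in which all components of $F(\tau_*)$ have equal modulus. By Jensen's formula, each component $b$ has $O(R)$ zeros $z_j$ in $|z-\tau_*|\le5R$. Write
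$$b(z)=b(\tau_*)e^{\Psi(z)}\prod_j\frac{z-z_j}{\tau_*-z_j},\qquad\Psi(\tau_*)=0.$$
The product has modulus at least $1$ on $|z-\tau_*|=20R$, so $\operatorname{Re}\Psi\le CR$. The Borel–Carathéodory inequality gives $|\Psi|\le CR$ and $|\Psi'|\le C$ on $|z-\tau_*|\le3R$.

From $[\tau_*+R,\tau_*+2R]$ remove the points within $2\delta$ of a zero of any component, and the exceptional set of Lemma 6.5. Both sets have measure $o(R)$, since $17/18<0.95$. Over the remainder, the integral of $\sum_j|\tau-z_j|^{-1}$, summed over all components, is $O(R\log R)$. So the remainder contains a good $\tau$ such that every component satisfies
$$|b(\tau)|\ge e^{-CR\log R}|b(\tau_*)|,\qquad|b'/b|\le C\log R\ \text{ on }[\tau-\delta,\tau+\delta].$$
As $\delta\log R\to0$, it follows for large $R_0$ that
$$|F(\tau')-F(\tau)|\le\frac{|F(\tau)|}{4\sqrt{d+1}}\qquad(|\tau'-\tau|\le\delta).$$

Return to the original coordinates and apply goodness with $z=F(\tau)$. We obtain $(k,\tau')\in\Sigma$ with $k\in\Lambda_1$, $|\tau'-\tau|\le\delta$ and $|F(\tau')[k]|\ge|F(\tau)|/4$. Consequently
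$$|F(0)|\le|F(\tau_*)|e^{-w(\tau_*)}\le4e^{CR\log R-w(\tau_*)}|F(\tau')[k]|\le Ce^{-w(\tau')/2}|F(\tau')[k]|,$$
because $|\tau'-\tau_*|\le3R$ and $0.95<0.96$. ∎

*Proof that (b) implies non-uniqueness.* We may assume that the wave vectors of $f$ span $\mathbb R^2$. Otherwise $f$ is a multiple of $\psi_{m,0}$ or $\psi_{0,n}$, and we replace it by $\psi_{m,1}$ or $\psi_{1,n}$, which only adds nodal lines.

Let $G$ be the group of isometries $\iota$ of $\mathbb R^2$ with $f\circ\iota=\varepsilon(\iota)f$, where $\varepsilon(\iota)=\pm1$. It contains the reflections in the walls, with $\varepsilon=1$. It also contains the reflections in the straight nodal lines, with $\varepsilon=-1$.

The periods of $f$ form a lattice $\Pi_1\supset\Pi$, which is normal in $G$. It has finite index, because linear parts permute the wave vectors of $f$, and $\Pi_1$ has index at most $2$ among the translations in $G$.

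Let $X_1,\dots,X_d$ initially list, modulo $\Pi_1$, the $G$-orbits of the finitely many exceptional points in (b). Choose $X_0$ outside these orbits and with trivial stabilizer, and add the other points of its orbit to the list. Take $v$ from Proposition 6.6 with $I\subset[-T,T]$, and put
$$\eta(X,t)=\operatorname{Re}\sum_{\iota\in G/\Pi_1}\varepsilon(\iota)\,v(\iota X,t).$$
The linear parts preserve $\Lambda_1$, so $\eta$ is a smooth real wave, and $\eta\circ\iota=\varepsilon(\iota)\eta$. It is even in $x_1$ and $x_2$, so it is an amplitude in the pool.

It vanishes on every straight nodal line of $f$, being odd there. It also vanishes at the exceptional points for $t\in I$. Thus $\mathcal M=0$, while $\eta(X_0,t)=1$ for $t\in I$. ∎
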